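\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\fm}{\operatorname{FM}}
\newcommand{\fc}{\mathit{FC}}

\begin{document}
\title{A Short Proof of Recurrence and Transience\\
for Frogs with Drift on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D\"obler, Gantert, H\"ofelsauer, Popov and Weidner showed that the frog model
with drift on $\Z^d$, $d\ge2$, has both a recurrent and a transient regime, and
that the phase diagrams for $d=2$ and $d\ge3$ differ. We give a short proof of
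their four theorems. For recurrence we project the model to dimension two or
three, find frog paths there by planar percolation, and lift them back, steering
the lifts by killing frogs at a small rate. Neither the shape theorem nor Green
function estimates are needed, and all thresholds are independent of $d$. Both
transience statements follow from one first moment bound.
\end{abstract}

\section{Introduction and main results}

Place one frog on each site of $\Z^d$. The frog at the origin is active and the
others are asleep. Active frogs perform independent random walks in discrete
time, and a sleeping frog becomes active when its site is first visited. This
frog model is \emph{recurrent} if the origin almost surely receives infinitely
many visits, and \emph{transient} otherwise.

For simple random walk, Telcs and Wormald \cite{TW} proved recurrence in all
dimensions. Walks with drift, and random numbers of frogs per site, were treated
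by Gantert and Schmidt \cite{GS} on $\Z$ and by D\"obler and Pfeifroth \cite{DP}
on $\Z^d$. Kosygina and Zerner \cite{KZ} established a general zero-one law.
With one frog per site, any drift makes the model on $\Z$ transient. D\"obler,
Gantert, H\"ofelsauer, Popov and Weidner \cite{DGHPW} discovered that this fails
for $d\ge2$. They considered the model $\fm(d,\pi_{w,\alpha})$ with step law
\[
 \pi_{w,\alpha}(\pm e_1)=\frac{w(1\pm\alpha)}2,\qquad
 \pi_{w,\alpha}(\pm e_i)=\frac{1-w}{2(d-1)}\quad(2\le i\le d),
\]
where $w\in[0,1]$ is called the weight and $\alpha\in[0,1]$ the drift. We prove
their results in the following form.

\begin{thm}[Recurrence]\label{thm:rec}\leavevmode
\begin{enumerate}
\item For each $w\in(0,1)$ there is $\alpha_r(w)>0$ such that
$\fm(d,\pi_{w,\alpha})$ is recurrent whenever $d\ge2$ and
$0\le\alpha\le\alpha_r(w)$.
\item For each $\alpha\in(0,1)$ there is $w_r(\alpha)>0$ such that
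$\fm(2,\pi_{w,\alpha})$ is recurrent whenever $0\le w\le w_r(\alpha)$.
\item There is an absolute constant $w_r>0$ such that $\fm(d,\pi_{w,\alpha})$ is
recurrent whenever $d\ge3$, $\alpha\in(0,1)$ and $0\le w\le w_r$.
\end{enumerate}
\end{thm}

\begin{thm}[Transience]\label{thm:trans}\leavevmode
\begin{enumerate}
\item For each $\alpha\in(0,1)$ there is $w_t(\alpha)<1$ such that
$\fm(d,\pi_{w,\alpha})$ is transient whenever $d\ge2$ and
$w_t(\alpha)\le w\le1$.
\item For each $w\in(0,1)$ there is $\alpha_t(w)<1$ such that
$\fm(2,\pi_{w,\alpha})$ is transient whenever $\alpha_t(w)\le\alpha\le1$.
\end{enumerate}
\end{thm}

These statements contain Theorems 1.1--1.4 of \cite{DGHPW}. They add slightly to
Theorem~1.3 there, in which $\alpha_r$ may depend on $d$.

The only earlier proof we know is that of \cite{DGHPW}, and most of it concerns
recurrence for $d\ge3$. It uses the shape theorem \cite{AMPshape}, and lower
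bounds on hitting probabilities of walks with and without drift. To make $w_r$
independent of $d$, it treats large dimensions separately, by a branching
construction in high-dimensional cubes adapted from \cite{AMPphase} and the fact
that the percolation threshold of $\Z^d$ tends to $0$.

We replace all of this by one lifting argument and a second moment bound. Adding
up coordinates in groups maps the walk to a walk on $\Z^2$ or $\Z^3$, where
planar percolation shows that each site is reached with probability bounded
below. A frog path in the image lifts to one in $\Z^d$, but its endpoint in the
fibre is random. We control the endpoint by killing frogs a little more often
when they step away from a chosen target. The image sees only a small constant
death rate, which percolation tolerates, while the lift acquires a drift towards
the target. Apart from textbook facts, the only result we quote is the zero-one
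law of \cite{KZ}, which is also used in \cite{DGHPW}.

Several ingredients are borrowed. The comparison with site percolation, the use
of segments and the plane-by-plane treatment come from \cite{DGHPW}. Lifting an
exploration from a quotient is the argument of Benjamini and Schramm
\cite[Theorem~1]{BS} for percolation. Beckman, Frank, Jiang, Junge and Tang
\cite{BFJJT} have related couplings for frogs on trees, and also combine second
moments with a zero-one law. Steering by a slight bias or by occasional rejection
is familiar from balanced allocation and online thinning \cite{PTW,DFGR}, and we
analyse it by Hajek's method \cite{H}. For transience we keep the idea of
\cite{DGHPW}, which is to run the frogs line by line and weight them
exponentially. There we only merge two constructions into one and shorten the
one-dimensional estimate.

Section~\ref{sec:prelim} contains notation, the quoted results and three
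elementary lemmas. The theorems are proved in Section~\ref{sec:proofs}, and
Section~\ref{sec:open} raises a question.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}

A \emph{step law} on $\Z^k$ is a measure $\nu$ on $\{\pm e_1,\dots,\pm e_k\}$ of
total mass at most $1$. At each step a $\nu$-walk moves by $e$ with probability
$\nu(e)$ and dies with the remaining probability. The corresponding frog model
is $\fm(k,\nu)$. We sample independent trajectories $(S^x_n)$ for all sites $x$
in advance, put $S_n=S^0_n$, and write $x\to y$ if $y$ lies on the trajectory of
$x$. The set of sites whose frogs are ever active is the \emph{frog cluster}
\[
 \fc=\{x:\ 0=x_0\to x_1\to\dots\to x_n=x
 \text{ for some $n\ge0$ and $x_0,\dots,x_n$}\}.
\]
It does not depend on the order in which the frogs are moved; see
\cite[Section~2]{ARHS} for this standard Abelian property. Since a chain can be
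cut at its first arrival at $x$,
\begin{equation}\label{eq:indep}
 \text{the event $\{x\in\fc\}$ is independent of the trajectory of $x$.}
\end{equation}
For vectors, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm
and inner product.

\subsection*{Some facts about random walks}

We use the classical fact that an irreducible nearest neighbour walk on $\Z^2$
with centred steps visits every site almost surely. We also need the following
case of the drift bound in \cite{H}, which we prove for completeness.

\begin{lemma}\label{lem:drift}
Let $\theta\in(0,1]$ and let $(U_n)$ be a process in $\R^d$ adapted to
$(\mathcal F_n)$, with $U_0$ deterministic. Assume that
\[
 |U_{n+1}-U_n|\le1\quad\text{and}\quad
 \E\bigl[\langle U_n,U_{n+1}-U_n\rangle\bigm|\mathcal F_n\bigr]\le-2\theta|U_n|
\]
for all $n<N$. If $N\ge2|U_0|/\theta$, then
$\E\,\e^{\theta|U_N|}\le1+2\e^2/\theta^2$.
\end{lemma}

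\begin{proof}
Put $D=|U_{n+1}|-|U_n|\in[-1,1]$. On $\{|U_n|\ge1/\theta\}$, the inequality
$D\le(|U_{n+1}|^2-|U_n|^2)/(2|U_n|)$ gives
$\E[D\mid\mathcal F_n]\le-3\theta/2$. As
$\e^{\theta D}\le1+\theta D+\theta^2$, we get
$\E[\e^{\theta D}\mid\mathcal F_n]\le1-\theta^2/2$ on this event. On its
complement, $\e^{\theta|U_{n+1}|}\le\e^2$. Hence
\[
 \E\,\e^{\theta|U_{n+1}|}\le(1-\theta^2/2)\,\E\,\e^{\theta|U_n|}+\e^2 ,
\]
and iteration yields
$\E\,\e^{\theta|U_N|}\le\e^{\theta|U_0|-N\theta^2/2}+2\e^2/\theta^2$.
\end{proof}

\subsection*{Some facts about percolation}

Independent site percolation on $\Z^2$ has a critical parameter $p_c<1$. For
$p>p_c$ there is almost surely exactly one infinite open cluster, and a given
site belongs to it with a probability $\gamma=\gamma(p)>0$. By the Harris
inequality, two given sites both belong to it with probability at least
$\gamma^2$. See \cite{BR} for these facts.

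\subsection*{Some results about frogs}

\begin{thm}[{\cite[Theorem~1]{KZ}}]\label{thm:01}
Let $w\in(0,1)$ and $\alpha\in[0,1)$. In $\fm(d,\pi_{w,\alpha})$, the event that
$x\to0$ for infinitely many $x\in\fc$ has probability $0$ or $1$.
\end{thm}

By a \emph{wedge} we mean a set $\Gamma=\R\times\Gamma'$, where
$\Gamma'\subseteq\R^{d-1}$ has non-empty interior and is closed under
multiplication by real scalars. For recurrence it is enough to get close to each
point of a wedge with probability bounded below.

\begin{lemma}\label{lem:criterion}
Consider $\fm(d,\pi_{w,\alpha})$ with $w\in(0,1)$ and $\alpha\in[0,1)$. Suppose
that for some wedge $\Gamma$ and some finite $B\subset\Z^d$,
\[
 \inf_{y\in\Gamma\cap\Z^d}\P\bigl(\fc\cap(y+B)\ne\emptyset\bigr)>0 .
\]
Then the model is recurrent.
\end{lemma}

\begin{proof}
Let $h(y)=\P(y\to0)=\P(0\to-y)>0$. The central limit theorem for the last $d-1$
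coordinates shows that $\liminf_n\P(S_n\in\Gamma)>0$, and that
$\P(S_n\in F)\to0$ for finite $F$. Thus $\sum_{y\in\Gamma\setminus F}\P(0\to y)$
is bounded away from $0$ over all finite $F$. Since $\Gamma=-\Gamma$, this means
that $\sum_{y\in\Gamma\cap\Z^d}h(y)=\infty$.

By assumption there is $c>0$ such that each $y\in\Gamma\cap\Z^d$ has a
$b(y)\in B$ with $\P(y+b(y)\in\fc)\ge c$. For some $b\in B$ the sum of $h(y)$
over $\{y:b(y)=b\}$ diverges. As $h(y+b)\ge h(b)h(y)$, the sum of $h$ over
$A=\{x:\P(x\in\fc)\ge c\}$ diverges too.

Take a finite $F\subset A$ with $s=\sum_{x\in F}h(x)\ge1$, and let $N$ count the
$x\in F\cap\fc$ with $x\to0$. By \eqref{eq:indep}, $\E N\ge cs$. Also $N$ is at
most the sum of the independent indicators of $\{x\to0\}$, $x\in F$, so
$\E N^2\le s+s^2\le2s^2$. The Paley--Zygmund inequality gives
$\P(N\ge cs/2)\ge c^2/8$. Let $s\to\infty$ and apply Theorem~\ref{thm:01}.
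\end{proof}

The last lemma is the one-dimensional estimate needed for transience.

\begin{lemma}\label{lem:line}
Put a sleeping frog on every site of $\Z$ and an additional active frog at $0$.
Suppose that the step law satisfies $\P(0\to-1)\le r$, where $r\in(0,1)$. Then
$-n$ is visited with probability at most $\beta(r)^n$ for all $n\ge0$, where
\[
 \beta(r)=1-(1-r)\prod_{j\ge1}(1-r^j)<1 .
\]
\end{lemma}

\begin{proof}
Enumerate the frogs. Repeatedly take the first frog that is active and still
unused, and reveal its whole trajectory step by step. Every frog that is woken
is eventually used. If $-n$ is visited, pause at the first moment this happens.
The frogs used earlier never reach $-n$, the current frog is at $-n$, and
nothing is known about the unused trajectories. For $-n-1$ to be visited, it
must be hit by the current frog or by an unused frog starting in $[-n,\infty)$.
These frogs move independently, and one at distance $j$ succeeds with
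probability at most $r^j$. So the conditional probability that $-n-1$ is visited
is at most $\beta(r)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We first treat frog models in dimensions two and three, then lift the result to
$\Z^d$ and deduce Theorem~\ref{thm:rec}. The proof of Theorem~\ref{thm:trans}
comes last and uses only Lemma~\ref{lem:line}.

\subsection*{Percolation in dimensions two and three}

Let $k\in\{2,3\}$. For a step law $\nu$ on $\Z^k$ and an integer $K\ge1$, let
\[
 q_K(\nu)=\min\bigl\{\P_\nu(0\to ae_{k-1}+be_k):
 a,b\in\Z,\ |a|\le1,\ |b|\le2K\bigr\}.
\]
Call $\nu$ \emph{good} if $4K(1-q_K(\nu))^K<1-p_c$ for some $K$. A hitting
probability is an increasing limit of polynomials in $\nu$, and is therefore
lower semicontinuous. Consequently,
\begin{equation}\label{eq:open}
 \text{the good laws form an open subset of the set of step laws on $\Z^k$.}
\end{equation}

\begin{lemma}\label{lem:perc}
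If $\nu$ is good and gives positive mass to all $2k$ steps, then in $\fm(k,\nu)$
we have $\inf_{z\in\Z^k}\P(z\in\fc)>0$.
\end{lemma}

\begin{proof}
Tile $\Z^k$ by the translates of the segment $Q_0=\{0,e_k,\dots,(K-1)e_k\}$
under $\Z^{k-1}\times K\Z$. A \emph{plane} is a translate of $\Z e_{k-1}+\Z e_k$.
The segments in a plane form a copy of $\Z^2$. Call a segment $Q$ \emph{open} if
each site of its four neighbours in the plane lies on the trajectory of some
frog from $Q$. Segments are open independently, with a common probability
$p\ge1-4K(1-q_K(\nu))^K>p_c$. So each plane has a unique infinite open cluster,
and if $\fc$ contains one segment of this cluster, it contains them all.

Call $Q$ \emph{strong} if the frog at its first site visits all sites of $Q$ and
of the $2k$ adjacent segments. Strong segments are open. Given which segments
are open, the open ones are strong independently, with a common probability
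$c>0$.

If $k=3$, consider two adjacent planes. By ergodicity there are almost surely
infinitely many pairs $Q,Q+e_1$ lying in their respective infinite clusters, and
hence some such pair consists of two strong segments. So if $\fc$ contains
either of these two clusters, it contains the other.

For both values of $k$ we conclude that $z\in\fc$ almost surely on the event
that $Q_0$ is strong and that $Q_0$ and the segment of $z$ lie in infinite
clusters. This event has probability at least $c\gamma(p)^2$.
\end{proof}

\subsection*{Lifting to $\Z^d$}

Let $k\in\{2,3\}$, and partition $\{1,\dots,d\}$ into non-empty sets
$I_1=\{1\},I_2,\dots,I_k$. Define $\varphi\colon\R^d\to\R^k$ by
$\varphi(x)_j=\sum_{i\in I_j}x_i$. The image of $\pi_{w,\alpha}$ under $\varphi$
is the step law
\begin{equation}\label{eq:image}
 \nu(\pm e_1)=\frac{w(1\pm\alpha)}2,\qquad
 \nu(\pm e_j)=\frac{(1-w)|I_j|}{2(d-1)}\quad(2\le j\le k).
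\end{equation}

\begin{prop}\label{prop:lift}
Let $w\in(0,1)$ and $\alpha\in[0,1)$. If the law $\nu$ in \eqref{eq:image} is
good, then $\fm(d,\pi_{w,\alpha})$ is recurrent.
\end{prop}

\begin{proof}
By \eqref{eq:open}, $\nu'=(1-\delta)\nu$ is good for some $\delta\in(0,1)$. By
Lemma~\ref{lem:perc}, the frog cluster $\fc'$ of $\fm(k,\nu')$ contains any
given site with probability at least some $c>0$.

Let $\Pi_j$ be the orthogonal projection of $\R^d$ onto the vectors that are
supported on $I_j$ and have coordinate sum $0$. If $\varphi(v)=0$, then
$v=\sum_{j=2}^k\Pi_jv$. Put $\theta=\delta/(2d)$ and
\[
 \Gamma=\bigl\{y\in\R^d:\ 2|\Pi_jy|\le\theta|\varphi(y)_j|
 \text{ for }2\le j\le k\bigr\}.
\]
These conditions are homogeneous, do not involve $y_1$, and hold near
$(1,\dots,1)$. So $\Gamma$ is a wedge. Fix a target $y\in\Gamma\cap\Z^d$. We
show that, with probability at least $c/2$, the cluster $\fc$ comes within a
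distance $R$ of $y$, where $R$ does not depend on $y$.
Lemma~\ref{lem:criterion} then finishes the proof.

\medskip\noindent\emph{Step 1: killing.} For $x\in\Z^d$ let
\[
 \sigma(x)=\sum_{j=2}^k\frac{\Pi_j(x-y)}{|\Pi_j(x-y)|},
\]
with $0/0=0$. Then $|\sigma_i(x)|\le1$ for all $i$, and
$\sum_{i\in I_j}\sigma_i(x)=0$ for all $j$. When a frog at $x$ is about to make
the step $e$, allow this with probability
\[
 (1-\delta)\bigl(1-\delta\langle\sigma(x),e\rangle\bigr)\in[0,1],
\]
and kill the frog otherwise. This can only shrink $\fc$. For $i\in I_j$ and
$\varepsilon=\pm1$, a frog at $x$ now makes the step $\varepsilon e_i$ with
probability
\begin{equation}\label{eq:factor}
 \nu'(\varepsilon e_j)\cdot\frac{1-\varepsilon\delta\sigma_i(x)}{|I_j|}.
\end{equation}
The second factor sums to $1$ over $i\in I_j$. Hence a trajectory from $x$ can
be generated by first sampling a $\nu'$-walk from $\varphi(x)$ and then
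\emph{lifting} it: each step $\varepsilon e_j$ in turn is replaced by
$\varepsilon e_i$, where $i\in I_j$ is drawn according to the second factor of
\eqref{eq:factor} at the current position.

\medskip\noindent\emph{Step 2: one frog per fibre.} Reveal the trajectories,
which are now finite, one at a time in the order in which the frogs are woken.
Wake a frog only if its site is the first one visited in its fibre
$\varphi^{-1}(z)$. All frogs woken in this way belong to $\fc$.

By Step~1, whatever has been revealed so far, the next trajectory projects to a
$\nu'$-walk, started from a site of $\Z^k$ that has not been used before.
Moreover, the projected trajectories alone determine which fibres are reached,
in which order, and by which steps. So the projection of our procedure is an
exploration of $\fc'$. We may therefore generate the procedure by first sampling
all of $\fm(k,\nu')$, and then lifting the explored trajectories in order with
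fresh randomness.

\medskip\noindent\emph{Step 3: the endpoint.} Condition on a realisation of
$\fm(k,\nu')$ in which $z=\varphi(y)$ lies in $\fc'$. Tracing back which frog
woke which, and joining the corresponding initial pieces of their trajectories,
gives a nearest neighbour path from $0$ to $z$. This path is now deterministic.
Each piece is lifted from the point at which the lift of the previous piece
ends. So the whole path is lifted by the rule of Step~1, to a path
$0=X_0,X_1,\dots,X_t$ with $X_t\in\fc$ and $\varphi(X_t)=z$.

Fix $j\ge2$. The vector $\Pi_j(X_\ell-y)$ changes only when the path in $\Z^k$
makes a step $\pm e_j$. Let $N$ be the number of these steps and $U_n$ the value
of the vector after $n$ of them. Since $y\in\Gamma$,
\[
 N\ge|z_j|\ge2|\Pi_jy|/\theta=2|U_0|/\theta .
\]
If the next such step is $\varepsilon e_j$, then
$U_{n+1}-U_n=\varepsilon\Pi_je_i$ for a random $i\in I_j$, which has norm at
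most $1$. With $\sigma$ evaluated at the position just before this step, the
conditional mean of $\langle U_n,U_{n+1}-U_n\rangle$ is
\[
 \sum_{i\in I_j}\varepsilon|U_n|\sigma_i\,
 \frac{1-\varepsilon\delta\sigma_i}{|I_j|}
 =-\frac{\delta|U_n|}{|I_j|}\le-2\theta|U_n| .
\]
Lemma~\ref{lem:drift} bounds the conditional mean of
$\e^{\theta|\Pi_j(X_t-y)|}$ by $1+2\e^2/\theta^2$. As
$X_t-y=\sum_{j=2}^k\Pi_j(X_t-y)$, Markov's inequality provides an $R$, depending
only on $\theta$, such that $|X_t-y|\le R$ with conditional probability at least
$1/2$. Since $\P(z\in\fc')\ge c$, the claim follows.
\end{proof}

\subsection*{Recurrence for $d\ge2$ and arbitrary weight}

\begin{proof}[Proof of Theorem~\ref{thm:rec}(i)]
Take $k=2$. For every $d$, the law \eqref{eq:image} is then the two-dimensional
$\pi_{w,\alpha}$. For $\alpha=0$ this walk visits all of $\Z^2$, so $q_1=1$ and
the law is good. By \eqref{eq:open} it stays good for $\alpha$ up to some
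$\alpha_r(w)\in(0,1)$. Apply Proposition~\ref{prop:lift}.
\end{proof}

\subsection*{Recurrence for $d=2$ and arbitrary drift}

\begin{proof}[Proof of Theorem~\ref{thm:rec}(ii)]
For $w=0$ the first frog is a simple random walk on a line, and is recurrent by
itself. By Proposition~\ref{prop:lift} with $k=d=2$, it remains to show that
$\pi_{w,\alpha}$ is good for small $w>0$.

Let $Y$ be the vertical displacement of the walk before its first horizontal
step, and $Y'$ the one between its first and second horizontal steps. These
variables are i.i.d., symmetric, and independent of the direction of the first
horizontal step. As $w\to0$ the number of steps in a vertical run tends to
infinity in probability, so $\sup_j\P(Y=j)\to0$. Hence, for fixed $b\in\Z$,
\[
 \P(|Y|>|b|)\to1\qquad\text{and}\qquad\P(|Y'|>|Y|+|b|)\to\tfrac12 .
\]
By symmetry, given the first event, the first vertical run passes through height
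$b$ with probability at least $1/2$. The same holds for the second run given the
second event. Each direction of the first horizontal step has probability at
least $(1-\alpha)/2$. Therefore
\[
 \liminf_{w\to0}q_K(\pi_{w,\alpha})\ge(1-\alpha)/8\qquad\text{for every }K.
\]
It suffices to choose $K$ with $4K\bigl(1-(1-\alpha)/8\bigr)^K<1-p_c$.
\end{proof}

\subsection*{Recurrence for $d\ge3$ and arbitrary drift}

\begin{proof}[Proof of Theorem~\ref{thm:rec}(iii)]
For $a\in[\frac13,\frac12]$ define a step law on $\Z^3$ by $\nu_a(\pm e_1)=0$,
$\nu_a(\pm e_2)=a/2$ and $\nu_a(\pm e_3)=(1-a)/2$. A $\nu_a$-walk visits its
whole plane, so $\nu_a$ is good. These laws form a compact set. By
\eqref{eq:open} there is thus an absolute constant $w_r\in(0,1)$ such that every
step law whose entries are within $w_r$ of those of some $\nu_a$ is good.

Take $k=3$ and $|I_2|=\lfloor(d-1)/2\rfloor$. Then $a=|I_2|/(d-1)$ lies in
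$[\frac13,\frac12]$, and the entries of \eqref{eq:image} are within $w$ of those
of $\nu_a$, whatever $d$ and $\alpha$ are. So Proposition~\ref{prop:lift} covers
$0<w\le w_r$. For $w=0$ the model is $\fm(d-1,\pi_{1/(d-1),0})$, which is
recurrent by part~(i).
\end{proof}

\subsection*{A criterion for transience}

Consider $\fm(d,\pi_{w,\alpha})$ with $w>0$. Fix a coordinate axis $L=\Z e_i$
and $\lambda\in(0,1)$. Let $T$ be the first time at which $(S_n)$ is outside
$L$, and put
\[
 f(x)=\lambda^{x_1},\qquad
 m=\frac{1+\alpha}2\,\lambda+\frac{1-\alpha}2\,\lambda^{-1},\qquad
 \kappa=\E[f(S_T);\,T<\infty].
\]
Start frogs on $L$ as in Lemma~\ref{lem:line}, and stop each one when it steps
off $L$. Let $M$ be the expected sum of $f$ over the starting points of all
frogs that become active, including the additional one.

\begin{prop}\label{prop:trans}
If $m<1$, $M<\infty$ and $M\kappa<1$, then $\fm(d,\pi_{w,\alpha})$ is transient.
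\end{prop}

\begin{proof}
We run the model in rounds. In a round, one waiting frog is released from its
current position $x$. It walks along $x+L$ and wakes the sleeping frogs it meets
on this line, including any at $x$, and these do the same. Each of these frogs
is halted just after its first step off the line. It then waits, without yet
waking the frog at its new site.

Generation $0$ consists of the frog at the origin. The frogs of generation $n$
are released one after another, and the frogs halted in these rounds form
generation $n+1$. If the walk can leave $L$, then every round is almost surely
finite, by Lemma~\ref{lem:line} applied in both directions. If it cannot, there
is only one round. In both cases every active frog follows its entire
trajectory, so all of $\fc$ is woken.

Condition on the past at the start of a round at $x$. The unused steps of all
frogs are independent with law $\pi_{w,\alpha}$, and some sleeping frogs may be
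missing from $x+L$. So the expected sum of $f$ over the points from which the
participants start this round is at most $Mf(x)$. Whether a frog participates
does not depend on its own unused steps. Hence the expected sum of $f$ over the
points at which the participants are halted is at most $M\kappa f(x)$.

By induction, the sum of $f$ over the positions of generation $n$ has mean at
most $(M\kappa)^n$. Summing over all rounds gives
\[
 \sum_x\P(x\in\fc)f(x)\le M\sum_{n\ge0}(M\kappa)^n<\infty .
\]
Finally, $\P(S^x_n=0)\le\E f(S^x_n)=f(x)(1-w+wm)^n$. By \eqref{eq:indep}, the
expected number of visits to the origin is therefore at most
\[
 \frac1{w(1-m)}\sum_x\P(x\in\fc)f(x)<\infty .\qedhere
\]
\end{proof}

\subsection*{Transience for $d\ge2$ and arbitrary drift}

\begin{proof}[Proof of Theorem~\ref{thm:trans}(i)]
Take $L=\Z e_1$. By the gambler's ruin formula, Lemma~\ref{lem:line} applies
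with $r=(1-\alpha)/(1+\alpha)$ for all $w$ and $d$. Let $\beta=\beta(r)$. As a
function of $\lambda$, $m$ has value $1$ and derivative $\alpha>0$ at
$\lambda=1$. So we can fix $\lambda\in(\beta,1)$, depending only on $\alpha$,
with $m<1$. Then
\[
 M\le1+\sum_{n\ge0}\lambda^n+\sum_{n\ge1}(\beta/\lambda)^n,\qquad
 \kappa=(1-w)\sum_{n\ge0}(wm)^n\le\frac{1-w}{1-m}.
\]
Thus $M\kappa\le C(\alpha)(1-w)$ with a finite constant $C(\alpha)$, and
Proposition~\ref{prop:trans} applies for all $w$ close enough to $1$, uniformly
in $d$.
\end{proof}

\subsection*{Transience for $d=2$ and arbitrary weight}

\begin{proof}[Proof of Theorem~\ref{thm:trans}(ii)]
Take $L=\Z e_2$, on which $f=1$. Lemma~\ref{lem:line} applies in both directions
with $r=1-w$, so $M\le M_0:=2/(1-\beta(1-w))$ for all $\alpha$ and $\lambda$.
The walk leaves $L$ by a horizontal step, so $\kappa=m$. With
$\lambda=1/(2M_0)$ we get
\[
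 M_0\,m\le M_0\Bigl(\lambda+\frac{1-\alpha}{2\lambda}\Bigr)
 =\frac12+(1-\alpha)M_0^2 .
\]
For $\alpha\ge\alpha_t(w):=1-1/(4M_0^2)$ this is less than $1$. Then $m<1$ and
$M\kappa<1$, and Proposition~\ref{prop:trans} applies.
\end{proof}

\section{Open Problems}\label{sec:open}

It is conjectured in \cite[Section~4]{DGHPW} that a monotone curve separates the
two regimes, and that the recurrent regime grows with $d$. Our argument settles
neither conjecture. Proposition~\ref{prop:lift} does carry one sufficient
condition for recurrence from the plane to all dimensions, but it needs the
planar model to withstand a small death rate. It would be interesting to do
without this.

\begin{question}
Does recurrence of $\fm(2,\pi_{w,\alpha})$ imply recurrence of
$\fm(d,\pi_{w,\alpha})$ for every $d\ge3$?
\end{question}

\end{document}
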